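\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\im}{im}

\title[Distributions of unramified extensions]{A short proof of the Sawin--Wood theorem on distributions of unramified extensions}
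\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite group $\Gamma$, Sawin and Wood found the moments, and the distribution as $q\to\infty$, of the Galois groups of maximal unramified extensions of $\Gamma$-extensions of $\F_q(t)$, taken with their Artin--Verdier classes in third homology. We give simpler proofs of both results. The monodromy of the Artin--Verdier class is deduced from the classification of components of Hurwitz spaces, applied to a fiber product of groups, with no use of $3$-manifolds. The probabilities are computed by an argument that treats all self-dual representations in all characteristics together. We also correct a congruence condition in the moment theorem and find the moments when it fails.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the theorem of Sawin and Wood \cite{SW} on the Galois group of the maximal unramified extension of a random $\Gamma$-extension of $\F_q(t)$. Their theorem shows how the roots of unity in $\F_q$ affect this group, by following the group together with a class in its third homology. It has two halves: a computation of moments, and the passage from those moments to explicit probabilities. We reprove both.

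We first recall the class. Let $C$ be a smooth projective geometrically connected curve over $\F_q$, let $n\mid q-1$, and fix a generator of $\mu_n(\F_q)$. An \'etale $H$-cover of $C$ gives a map
\[ H^3(H,\Z/n)\to H^3(C,\Z/n)\cong H^3(C,\mu_n)\cong\Z/n, \]
whose last step is the trace of Artin--Verdier duality \cite[II.3]{Mi}. This map is the \emph{Artin--Verdier trace} of the cover. Regarded as an element of $H_3(H,\Z/n)$, it is the \emph{Artin--Verdier class}.

\subsection{The main theorems}

Fix a finite group $\Gamma$ and a positive integer $n$ prime to $|\Gamma|$. We take $\Gamma\neq1$, since otherwise only the trivial group occurs below. An \emph{oriented $\Gamma$-group} $\bH=(H,s)$ consists of a finite or profinite group $H$ of order prime to $|\Gamma|$, an action of $\Gamma$ on $H$, and a class $s\in H_3(H,\Z/n)^\Gamma$. We write $\Sur(\bX,\bH)$ for the number of surjections that respect the action and the class. Let $H_\Gamma$ be the largest quotient of $H$ with trivial action. For finite $\bH$ put
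\[ M_{\bH}=\frac{|H^\Gamma|\,|H^2(H\rtimes\Gamma,\Z/n)|}{|H|\,|H^3(H\rtimes\Gamma,\Z/n)|}\quad\text{if }H_\Gamma=1,\qquad M_{\bH}=0\quad\text{otherwise.} \]

Let $q\equiv1\bmod n$ be a prime power prime to $|\Gamma|$. A \emph{$\Gamma$-extension} is a Galois extension $K/\F_q(t)$, in a fixed separable closure, with an identification of its group with $\Gamma$. We consider only those split completely at $\infty$. Let $\bX_K$ be the Galois group of the maximal pro-prime-to-$|\Gamma|$ extension of $K$ that is unramified everywhere and split above $\infty$. The Schur--Zassenhaus theorem gives it an action of $\Gamma$, and the Artin--Verdier class orients it. We write $\mathbb E_{q,b}$ and $\Prob_{q,b}$ for the average and the proportion over the $K$ whose branch locus has degree at most $b$.

\begin{theorem}\label{T:moments}
Let $\bH=(H,s)$ be a finite oriented $\Gamma$-group with $H_\Gamma=1$. Let $q\equiv1\bmod n$ be prime to $|\Gamma||H|$ and sufficiently large in terms of $\Gamma$ and $H$.
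\begin{enumerate}
\item If $(q-1)/n$ is prime to $|H|$, then $\lim_{b\to\infty}\mathbb E_{q,b}\Sur(\bX_K,\bH)=M_{\bH}$.
\item In general, let $n'$ be the largest divisor of $q-1$ prime to $|\Gamma|$, and let $\mathcal S$ be the image of $H_3(H,\Z/n')^\Gamma\to H_3(H,\Z/n)^\Gamma$. Then the limit is $0$ if $s\notin\mathcal S$, and is
\[ \frac{|H^\Gamma|\,|H^2(H\rtimes\Gamma,\Z/n')|}{|H|\,|\mathcal S|}\quad\text{if }s\in\mathcal S. \]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{SW} the value $M_{\bH}$ is asserted whenever $(q-1,|H|)=(n,|H|)$. This condition is slightly too weak. Let $\Gamma=\Z/2$ act on $H=(\Z/3)^2$ by $-1$, and take $n=9$ and $q\equiv1\bmod 54$. The Bockstein map $H_3(H,\Z/9)^\Gamma\to H_2(H,\Z)^\Gamma=\Z/3$ is onto, but it kills $\mathcal S$ because $3\mid n'/n$. The Artin--Verdier class always lies in $\mathcal S$, so some orientations never occur.

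The condition of \cite{SW} does imply $|H^2(H\rtimes\Gamma,\Z/n')|=|H^2(H\rtimes\Gamma,\Z/n)|$. So under that condition, (2) gives the value $M_{\bH}$ exactly when $\mathcal S=H_3(H,\Z/n)^\Gamma$. Thus Theorem~\ref{T:moments} contains every true case of \cite[Theorem 1.2]{SW} and gives the correct value in the others. The next theorem needs only (1) and is unaffected.
\end{remark}

A \emph{level} $\cL$ is a class of finite $\Gamma$-groups generated by finitely many of them under quotients and subdirect products. Let $\mathcal P$ be the set of isomorphism classes of profinite oriented $\Gamma$-groups with finitely many open subgroups of each index. Each $\bX\in\mathcal P$ has a largest quotient $\bX^\cL$ with underlying $\Gamma$-group in $\cL$. We give $\mathcal P$ the $\sigma$-algebra generated by the sets $\{\bX^\cL\cong\bH\}$.

\begin{theorem}[{\cite[Theorem 1.4]{SW}}]\label{T:measure}
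There is a unique measure $\nu$ on $\mathcal P$ with $\int\Sur(\bX,\bH)\,d\nu=M_{\bH}$ for all finite $\bH$. For a level $\cL$ containing $H$, the number $\nu(\bX^\cL\cong\bH)$ is given by Theorem~\ref{T:formula} below with $U=\{1\}$. Let $M$ be the product of the primes dividing orders of groups in $\cL$. As $q\to\infty$ subject to $(q,|\Gamma|M)=1$ and $(q-1,nM)=n$, both
\[ \limsup_{b\to\infty}\Prob_{q,b}(\bX_K^\cL\cong\bH)\quad\text{and}\quad\liminf_{b\to\infty}\Prob_{q,b}(\bX_K^\cL\cong\bH) \]
tend to $\nu(\bX^\cL\cong\bH)$.
\end{theorem}

\subsection{Relation with prior work}

Liu, Wood, and Zureick-Brown \cite{LWZB} found the large $q$ moments when $|H|$ is prime to $q-1$. Liu \cite{Liu} allowed roots of unity and kept track of a class in $H_2$, and Landesman and Levy \cite{LL} obtained her moments for fixed large $q$. The class in $H_3$, its moments, and the resulting measure are due to Sawin and Wood, following work of Lipnowski, Sawin, and Tsimerman \cite{LST} on class groups of quadratic fields. The measure has since been studied in \cite{Wi,SZ}. We know of no proof of the theorems above besides the one in \cite{SW}.

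Our proof has the same main inputs as that one: the stable homology of Hurwitz spaces \cite{LL}, the description of their components \cite{Wo,LWZB}, and the general solution of the moment problem \cite{SW22}. We quote no result of \cite{SW} in the proofs, but we keep two parts of its strategy. One is to control a cover of a Hurwitz space by the Hurwitz space of a larger group on which a $3$-cocycle becomes trivial, an idea that originates in \cite{LST}. The other is the arrangement of Section~\ref{S:measures}, where a M\"obius sum is factored with the Lyndon--Hochschild--Serre spectral sequence and evaluated by $q$-binomial identities.

The torsor of trivializations of a $3$-cocycle, which underlies Section~\ref{S:AV}, is familiar from Chern--Simons theory with finite gauge group \cite{FQ} and its arithmetic version \cite{Ki}. The use of the Skolem--Noether theorem to construct the projective Weil representation is also well known; see \cite{Ga}.

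\subsection{Ideas of the proof}

For the moments, the main point is that the Artin--Verdier class varies as much as it can on each component of a Hurwitz space. In \cite[\S\S4.4, 4.7]{SW} the class is spread out by integration along fibers and compared with the fundamental class of a $3$-manifold. Every homology class is then realized by a braid, using bordism, Dehn surgery, and Alexander's theorem. We instead write the class as a difference of two cochains. If a $3$-cocycle on $\Pi=H\rtimes\Gamma$ becomes trivial on an extension $G$, then its monodromy along a loop $\sigma$ is read off from the $H_2$-invariant of a pair $(\psi,\psi\circ\sigma)$ of $G$-covers, viewed as one cover with group $G\times_\Pi G$. The Conway--Parker theorem tells us which pairs occur. A few lines of descent then show that the monodromy is nonzero.

For the probabilities, the main point is to understand the differentials $d_2^{0,2}$ and $d_3^{0,2}$ for an extension with abelian kernel. In \cite[\S\S5--7]{SW} this requires sorting the self-dual representations into types, two theorems on Weil representations in characteristic $2$ \cite{GH,Bl}, and a separate summation for the ``anomalous'' type. We observe that each invariant class is pulled back from a nondegenerate one. For a nondegenerate class, $d_3$ vanishes because $\mu_n$ is a direct factor of $\Q(\mu_n)^\times$. Moreover, the condition $d_2=0$ is an affine equation in the extension class, and we sum over extension classes. So we may replace the equation by its linear part, and the anomalous case disappears.

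\subsection{Notation}\label{SS:notation}

{\bf Groups over $\Gamma$:} A \emph{group over $\Gamma$} is a finite group $G$ with a surjection to $\Gamma$ whose kernel has order prime to $|\Gamma|$. Let $c_G$ be the set of its nontrivial elements of order dividing $|\Gamma|$. By Schur--Zassenhaus, the conjugacy classes in $c_G$ correspond bijectively to those in $c_\Gamma$. We call $G$ \emph{inertial} if $c_G$ generates it. We always write $\Pi=H\rtimes\Gamma$, which is inertial if and only if $H_\Gamma=1$.

Let $E\to\Pi$ be a surjection of groups over $\Gamma$ with $\Pi$ inertial. Then
\begin{equation}\label{E:inertial}
E\text{ is not inertial}\iff E\text{ surjects over $\Pi$ onto $\Pi\times S$ for a simple group $S$.}
\end{equation}
Indeed, $\langle c_E\rangle$ surjects onto $\Pi$, so any simple quotient $S$ of $E/\langle c_E\rangle$ will do. Conversely, $S$ has order prime to $|\Gamma|$, so $c_E$ maps trivially to it.

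{\bf Cohomology:} Coefficients are $\Z/n$ unless shown, and $F^*=\Hom(F,\Z/n)$. Since $H^3(\Pi)=H^3(H)^\Gamma$, an orientation of $H$ is the same as a homomorphism $s\colon H^3(\Pi)\to\Z/n$. We say $s$ \emph{extends to $E$} if it factors through $H^3(\Pi)\to H^3(E)$, or equivalently if it kills the kernel of this map.

{\bf Central extensions:} Let $F$ be a finite $\Pi$-module and $f\in H^2(F)^\Pi$, with corresponding central extension $\tilde F$. Let $\Aut_f$ be the group of pairs $(a,g)\in\Aut(\tilde F)\times\Pi$ such that $a$ fixes $\Z/n$ pointwise and acts on $F$ as $g$ does. It is an extension of $\Pi$ by $F^*$, whose class we call $\Phi(f)\in H^2(\Pi,F^*)$. Conjugation in $\tilde F$ gives a module map $\hat f\colon F\to F^*\subset\Aut_f$, the \emph{commutator form} of $f$.

{\bf $q$-series:} We put $(Q)_t=\prod_{j=1}^t(1-Q^{-j})$ for $0\le t\le\infty$, and $1/(Q)_t=0$ for $t<0$.

\subsection{Explicit formulas for the probabilities}\label{SS:formulas}

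It is no harder to treat the more general moments that \cite{SW} uses for number fields. Let $U$ be a nonempty finite multiset of elements of $\Gamma$. Assume that every nonzero representation of $\Gamma$ in characteristic dividing $n$ has a nonzero vector fixed by some element of $U$. Put $M^U_{\bH}=M_{\bH}\,|H|/\prod_{\gamma\in U}|H^\gamma|$.

Fix a level $\cL$ and a finite $\bH=(H,s)$ with $H\in\cL$. A group over $\Gamma$ \emph{lies in $\cL$} if it is $G\rtimes\Gamma$ with $G\in\cL$. A finite simple $\Pi$-module $V$, of characteristic $p\nmid|\Gamma|$, is \emph{admissible} if $V\rtimes\Pi$ lies in $\cL$. For such $V$, let $Z_V$ be the set of $\alpha\in H^2(\Pi,V)$ such that
\begin{itemize}
\item the extension with class $\alpha$ lies in $\cL$;
\item $s(\alpha\cup\beta)=0$ for all $\beta\in H^1(\Pi,V^*)$;
\item if $V$ is the trivial module $\F_p$ and $p\mid n$, then $s$ kills the Bockstein of $\alpha$ for the sequence $0\to\Z/n\to\Z/np\to\F_p\to0$.
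\end{itemize}
This is a vector space over the field $\kappa=\End_\Pi(V)$, since a Baer sum is a quotient of a fiber product. Put $Q=|\kappa|$, and define integers $z,h,u$ by
\[ Q^z=|Z_V|,\qquad Q^h=\frac{|H^1(\Pi,V^*)|}{|H^1(\Pi,V)|},\qquad Q^u=\frac{\prod_{\gamma\in U}|V^\gamma|}{|V^\Pi|}. \]
If $V\cong V^*$, let $\eta$ be the number of $f\in H^2(V)^\Pi$ with $\Phi(f)\in Z_{V^*}$. Define
\[
w_V=\frac1{(Q)_{u-h-z}}\cdot
\begin{cases}
(Q)_u & \text{if $V$ is trivial,}\\
(Q)_\infty & \text{if $V$ is nontrivial, $V^*$ zero or inadmissible,}\\
(Q)_u\prod_{j\ge1}(1+\eta Q^{-u-j})^{-1} & \text{if $V$ is nontrivial and $V\cong V^*$,}\\
\sqrt{(Q)_\infty(Q)_{2u}} & \text{if $V^*$ is admissible and $V\not\cong V^*$.}
\end{cases}
\]

Next let $N$ be a finite nonabelian group with a map $\Pi\to\Out(N)$ that preserves no proper nontrivial normal subgroup. As $N$ has trivial center, $E_N=\Aut(N)\times_{\Out(N)}\Pi$ is the only extension of $\Pi$ by $N$ with this outer action. We call $N$ \emph{admissible} if $E_N$ is a group over $\Gamma$ lying in $\cL$. Let $C_N$ be the centralizer of the image of $\Pi$ in $\Out(N)$. If that image is nontrivial and $s$ extends to $E_N$, put
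\[ w_N=\exp\Bigl(-\frac{|H^2(N)^\Pi|}{|C_N|\prod_{\gamma\in U}|N^\gamma|}\Bigr), \]
where $\Gamma$ acts through any lift to $E_N$. Otherwise put $w_N=1$.

\begin{theorem}[{\cite[Theorem 1.8]{SW}}]\label{T:formula}
There is a unique measure $\nu_U$ on $\mathcal P$ with moments $M^U_{\bH}$. It satisfies
\[ \nu_U(\bX^\cL\cong\bH)=\frac{M^U_{\bH}}{|\Aut(\bH)|}\prod_Vw_V\prod_Nw_N, \]
with $V$ and $N$ running over the isomorphism classes of admissible groups.
\end{theorem}

Remark~\ref{R:dictionary} translates this into the notation of \cite{SW}.

\subsection{Outline of the paper}

In Section~\ref{S:AV} we express the Artin--Verdier trace by cochains. In Section~\ref{S:moments} we prove Theorem~\ref{T:moments}. Section~\ref{S:LHS} contains what we need about the spectral sequence. In Section~\ref{S:measures} we prove Theorems~\ref{T:formula} and~\ref{T:measure}.

\section{The Artin--Verdier trace on Hurwitz schemes}\label{S:AV}

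In this section we show that the Artin--Verdier trace is the value at Frobenius of an explicit character of the fundamental group of a Hurwitz scheme.

Here and in Section~\ref{S:moments}, $H$ and $q$ are as in Theorem~\ref{T:moments}, and $\Sigma$ is the set of primes dividing $|H|$. The kernel of each group over $\Gamma$ will be a $\Sigma$-group. Let $A$ and $H_2(G)$ be the $\Sigma$-primary parts of $\Q/\Z$ and $H_2(G,\Z)$, so that $H^2(G,A)=\Hom(H_2(G),A)$. Primes outside $\Sigma$ contribute nothing to $H^i(\Pi)$ for $i>0$. So we replace $n$ by its $\Sigma$-part and identify $\Z/n$ with $A[n]$.

For $G$ inertial, let $\Hur^m_G$ be the $\F_q$-scheme of geometrically connected $G$-covers of $\mathbb P^1$ with $m$ branch points, inertia generated by elements of $c_G$, no ramification at $\infty$, and a marked point above $\infty$ \cite[\S11]{LWZB}. It is finite \'etale over the configuration space of $m$ points in $\mathbb A^1$.

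Let $Y$ be a geometrically connected component of $\Hur^m_\Gamma$ with $m\ge4$. Let $y$ be an $\overline\F_q$-point of $Y$ and $C\to\mathbb P^1$ the corresponding cover, which has positive genus. Let $\pi$ be the maximal pro-$\Sigma$ quotient of the fundamental group of $C$ at its marked point. The Galois group over $\mathbb P^1$ of the corresponding pro-cover is an extension $\Delta$ of $\Gamma$ by $\pi$. We use the following standard facts.

First, the pro-cover has no higher cohomology with $\Sigma$-torsion coefficients $B$, so $H^i(\Delta,B)=H^i(C,B)^\Gamma$. Hence $H^3(\Delta,B)=0$, and a fixed choice of compatible roots of unity gives an isomorphism $\int\colon H^2(\Delta,B)\to B$, natural in $B$.

Second, the fiber of $\Hur^m_G\to\Hur^m_\Gamma$ above $y$ is the set of surjections $\varphi\colon\Delta\to G$ over $\Gamma$. The section at $\infty$ makes $\pi_1(Y,y)$ act on the prime-to-$q$ fundamental group of the punctured line \cite[XIII, \S4]{SGA1}, and hence on its quotient $\Delta$. This action induces the monodromy on all these fibers. It satisfies $\int\sigma^*\beta=\chi(\sigma)\int\beta$, where $\chi(\sigma)=q^{\deg\sigma}$ is the cyclotomic character. We write $\pi_1^g$ for geometric fundamental groups.

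Define $\omega(\varphi)\in H_2(G)$ by $\langle\beta,\omega(\varphi)\rangle=\int\varphi^*\beta$ for $\beta\in H^2(G,A)$. Up to normalization this is the invariant of \cite{Liu}. It is functorial in $G$, and $\omega(\varphi\circ\sigma)=\chi(\sigma)\omega(\varphi)$.

Now take $G=\Pi$, and let $X$ be the connected component of $\Hur^m_\Pi$ containing $\varphi$, so that $\pi_1(X)$ is the stabilizer of $\varphi$. Given a $3$-cocycle $\alpha$ on $\Pi$ with values in $A[n]$, choose a continuous cochain $\xi_0\in C^2(\Delta,A[n])$ with $d\xi_0=\varphi^*\alpha$, and put
\[ e_\alpha(\sigma)=\int(\sigma^*\xi_0-\xi_0)\in A[n]\qquad(\sigma\in\pi_1(X)). \]
Since $\chi\equiv1\bmod n$, the group $\pi_1(X)$ acts trivially on $H^2(\Delta,A[n])$. Therefore $e_\alpha$ is a homomorphism, is independent of $\xi_0$, and depends only on the class of $\alpha$. By transport along paths, it is also independent of the base point.

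We may compute $e_\alpha$ from any $\xi\in C^2(\Delta,A)$ with $d\xi=\varphi^*\alpha$. Indeed, $\xi-\xi_0$ is then a cocycle and $n(\xi-\xi_0)=n\xi$, so
\begin{equation}\label{E:e}
e_\alpha(\sigma)=\int(\sigma^*\xi-\xi)-\frac{\chi(\sigma)-1}{n}\int n\xi .
\end{equation}

For $x\in\Hur^m_\Pi(\F_q)$, let $s_x\colon H^3(\Pi)\to A[n]$ be the Artin--Verdier trace of the associated \'etale $H$-cover.

\begin{lemma}\label{L:trace}
There is $\lambda\in(\Z/n)^\times$, depending only on $q$, $n$, and the chosen roots of unity, such that $s_x(\alpha)=\lambda\,e_\alpha(\Frob_x)$ for all $X$ and all $x\in X(\F_q)$.
\end{lemma}

\begin{proof}
Take $x$ as base point, put $\sigma=\Frob_x$, and let $C_0/\F_q$ be the $\Gamma$-cover. The marked point exhibits $\pi\rtimes_\sigma\hat\Z$ as a quotient of $\pi_1(C_0)$, and the $H$-cover is given by the extension of $\varphi|_\pi$ that is trivial on $\hat\Z$. The cohomology of $\pi\rtimes_\sigma\hat\Z$ is computed by the shifted cone of $\sigma^*-1$ on $C^\bullet(\pi,\Z/n)$, naturally in the pair $(\pi,\sigma)$. Naturality for $\varphi\colon(\pi,\sigma)\to(H,\mathrm{id})$ shows that the pullback of $\alpha$ is represented by $(\varphi^*\alpha,0)$. Subtracting the coboundary of $(\xi_0,0)$ turns this into $\pm(0,\sigma^*\xi_0-\xi_0)$. So up to a universal sign, $e_\alpha(\sigma)$ is the image of the pullback of $\alpha$ under the Hochschild--Serre isomorphism
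\[ H^3(C_0,\Z/n)\cong H^1(\F_q,H^2(C,\Z/n))\cong\Z/n. \]

This isomorphism differs from the Artin--Verdier isomorphism by a unit. Both commute with the norm for $C_0\to\mathbb P^1$, the first because norms preserve degrees of line bundles, and the second because corestriction preserves local Brauer invariants. So the unit is the same as for $\mathbb P^1_{\F_q}$.
\end{proof}

\section{Moments in the function field case}\label{S:moments}

In this section we prove Theorem~\ref{T:moments} by showing that the sum of $\exp(2\pi i\,s_x(\alpha))$ over $x$ cancels for every $\alpha\ne0$.

\subsection{Components and cohomology of Hurwitz schemes}

The \emph{type} of a geometric component $W$ of $\Hur^m_G$ is the vector recording how many branch points have inertia in each class of $c_\Gamma$. Let $a(W)$ be its least entry. We quote the following.

\begin{theorem}[\cite{LL,LWZB}]\label{T:input}
Let $G$ be inertial and $q$ prime to $|G|$. There are positive constants $I,J,D$, depending only on $G$, for which the following hold for $\ell$-adic cohomology over $\overline\F_q$.
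\begin{enumerate}
\item The union of the components of $\Hur^m_G$ of one type has $i$th Betti number at most $D^{i+1}$.
\item If $a(W)>Ii+J$, then the $i$th Betti number of $W$ is that of the colored configuration space of the same type.
\end{enumerate}
Further, let $r_0$ be the number of orbits of the $q$th power map on the classes in $c_\Gamma$.
\begin{enumerate}
\item[(3)] For large $m$ in some arithmetic progression, $\Hur^m_\Gamma$ has $\gg m^{r_0-1}$ geometrically connected components.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Lemma 8.4.2]{LL}, together with the case $i=0$ of \cite[Theorem 1.4.1]{LL}, which bounds the number of components of a type. Part (2) is \cite[Theorem 1.4.2]{LL}. Betti numbers pass from $\mathbb C$ to $\overline\F_q$ as in \cite[Lemma 10.3]{LWZB}. Part (3) is contained in \cite[Theorem 10.4]{LWZB}.

We also need the Conway--Parker theorem in the following form. It is essentially in \cite[\S4]{Liu}, and we recall how it follows from \cite{Wo}.

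\begin{lemma}\label{L:CP}
Let $G$ be inertial and let $a(Y)$ be large in terms of $G$. Then $\omega$ is a bijection from the set of $\pi_1^g(Y)$-orbits of surjections $\Delta\to G$ over $\Gamma$ to $H_2(G)$.
\end{lemma}

\begin{proof}
As an extension of $\Gamma$ by a pro-$\Sigma$ group, $\Delta$ is presented by inertia generators $x_1,\dots,x_m$ with product $1$, each having the same order as its image in $\Gamma$. Geometric components correspond to braid orbits of the tuples $(\varphi(x_i))$ \cite[\S\S11--12]{LWZB}.

Let $\cU(G)$ be the group with generators $[g]$ for $g\in c_G$ and relations $[g][h][g]^{-1}=[ghg^{-1}]$. By \cite[Theorem 3.1]{Wo}, for a type with large entries, multiplication is a bijection from braid orbits of generating tuples to elements of $\cU(G)$ of that type. Let $\cK(G)$ be the group of elements of type zero with trivial image in $G$. By \cite[Theorem 2.5]{Wo}, it is isomorphic to $H_2(G,\Z)$ modulo the classes of the maps $\Z^2\to G$ that send the first generator into $c_G$.

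Using a section $\Gamma\to G$, we see that $\cK(G)\to\cK(\Gamma)$ is onto, and that the components above $Y$ correspond to a coset in $\cU(G)$ of its kernel $\cK'$. We have $H_2(G,\Z)=H_2(G)\oplus H_2(\Gamma,\Z)$. The classes of the maps $\Z^2\to G$ above are killed by $|\Gamma|$, so they generate the same subgroup of the second summand as do those for $\Gamma$. Hence $|\cK'|=|H_2(G)|$.

Let $\tilde G$ be the central extension of $G$ by $H_2(G)$ whose class is the projection from $H_2(G,\Z)$. Its kernel lies in its commutator subgroup, so $\tilde G$ is inertial. Each $g\in c_G$ has a unique lift $\tilde g\in c_{\tilde G}$, and $[g]\mapsto\tilde g$ is a surjection $\cU(G)\to\tilde G$. Modulo the image of $\ker(\cU(G)\to\cU(\Gamma))$, every $\tilde g$ lies in a fixed copy of $\Gamma$, so that image is all of $\ker(\tilde G\to\Gamma)$. Thus $\cK'\to H_2(G)$ is onto, and therefore bijective. So $\varphi\mapsto\prod_i\widetilde{\varphi(x_i)}$ is a bijection from orbits to $H_2(G)$.

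Finally, for a finite abelian $\Sigma$-group $B$, multiplying the order-preserving lifts of the $x_i$ in a central extension defines a homomorphism $H^2(\Delta,B)\to B$. It is injective by the presentation of $\Delta$ and natural in $B$, so it is a unit multiple of $\int$. Our bijection is therefore a unit multiple of $\omega$.
\end{proof}

\subsection{Monodromy of the Artin--Verdier trace}

\begin{lemma}\label{L:kill}
Every $\alpha\in H^3(\Pi,A)$ vanishes on some extension $G$ of $\Pi$ by a finite $\Sigma$-primary module $V$ with $V_\Pi=0$. For such $G$, all fiber powers of $G$ over $\Pi$ are inertial, and $H_2(G)\to H_2(\Pi)$ is onto.
\end{lemma}

\begin{proof}
Let $B$ be the module of functions $\Pi\to A$ modulo constants. Then $\alpha$ is the image of the class of a $2$-cocycle $\beta$ under the connecting map $H^2(\Pi,B)\to H^3(\Pi,A)$. Let $\mathfrak a\subset\Z[\Pi]$ be the augmentation ideal. We have $B/\mathfrak aB=A/|\Pi|A=0$, so $\beta$ takes values in $V=\mathfrak aB_1$ for some finite submodule $B_1$. The group $V/\mathfrak aV$ is a quotient of $(\mathfrak a/\mathfrak a^2)\otimes B_1=\Pi^{\mathrm{ab}}\otimes B_1$, which is zero as $\Pi$ is inertial. Let $G$ be the extension by $V$ defined by $\beta$. Then $\beta$, and hence $\alpha$, vanishes on $G$. The last two claims follow from \eqref{E:inertial} and the exact sequence $H_2(G,\Z)\to H_2(\Pi,\Z)\to V_\Pi$.
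\end{proof}

Fix one such $G$ for each of the finitely many classes $\alpha$. These choices depend only on $\Gamma$ and $H$. Let $P=G\times_\Pi G$, with projections $p_1,p_2$. Represent $\alpha$ by a cocycle, and write its pullback to $G$ as $d\xi$. Then
\[ \theta=p_2^*\xi-p_1^*\xi \]
is a $2$-cocycle on $P$ that vanishes on the diagonal.

\begin{lemma}\label{L:descent}
If $\alpha\ne0$ in $H^3(\Pi,A)$, there is $w\in H_2(P)$ with $p_{1*}w=p_{2*}w$ and $\langle\theta,w\rangle\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Since $A$ is divisible, the class of $\theta$ is then $p_2^*\beta-p_1^*\beta$ for some $\beta\in H^2(G,A)$. After subtracting a cocycle from $\xi$, we have $\theta=dk$ for a function $k\colon P\to A$. The function $k(x,y)+k(y,z)-k(x,z)$ on $G\times_\Pi G\times_\Pi G$ has zero coboundary. It is thus a homomorphism from an inertial group to $A$, so it is zero. Choosing a point in each fiber of $G\to\Pi$, we can therefore write $k(x,y)=l(y)-l(x)$. Now $\xi-dl$ has the same pullback under $p_1$ and $p_2$, so it comes from a cochain on $\Pi$. That cochain has coboundary $\alpha$, a contradiction.
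\end{proof}

\begin{proposition}\label{P:monodromy}
Let $a(Y)$ be large in terms of $\Gamma$ and $H$, and let $X$ be a geometrically connected component of $\Hur^m_\Pi$ above $Y$. Suppose $\alpha\in H^3(\Pi,A[n])$ has nonzero image in $H^3(\Pi,A)$, and let $G$ be the group chosen for that image. Then $e_\alpha$ is nonzero on $\pi_1^g(X)$, and is zero on $\pi_1^g(W)$ for some geometric component $W$ of $\Hur^m_G$ above $X$.
\end{proposition}

\begin{proof}
Take $w$ as in Lemma~\ref{L:descent}. Adding a class from the diagonal copy of $G$ preserves both of its properties. As $H_2(G)\to H_2(\Pi)$ is onto, we may thus assume that $w$ maps to the invariant of $X$ in $H_2(\Pi)$.

We apply Lemma~\ref{L:CP} three times. For $P$, it gives a surjection $(\psi_1,\psi_2)\colon\Delta\to P$ with invariant $w$. For $\Pi$, it shows that the common image $\varphi$ of $\psi_1$ and $\psi_2$ lies on $X$. For $G$, it gives $\sigma\in\pi_1^g(Y)$ with $\psi_2=\psi_1\circ\sigma$, because $\omega(\psi_1)=\omega(\psi_2)$. Then $\sigma$ fixes $\varphi$, and \eqref{E:e} for the cochain $\psi_1^*\xi$ gives
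\[ e_\alpha(\sigma)=\int(\psi_2^*\xi-\psi_1^*\xi)=\langle\theta,w\rangle\neq0. \]
The same formula shows that $e_\alpha$ vanishes on the stabilizer of $\psi_1$ in $\pi_1^g(Y)$. So we may take $W$ to be the component containing $\psi_1$.
\end{proof}

\subsection{Counting points}

\begin{proposition}\label{P:count}
Suppose $(q-1)/n$ is prime to $|H|$. There is $0<\rho<1$ such that for every $m\ge4$, every geometrically connected component $Y$ of $\Hur^m_\Gamma$, and every $\alpha\in H^3(\Pi,A[n])$,
\[ \sum_{\substack{x\in\Hur^m_\Pi(\F_q)\\ x\text{ above }Y}}\exp(2\pi i\,s_x(\alpha))=\mathbf 1_{\alpha=0}\,|H^2(\Pi)|\,|Y(\F_q)|+O(\rho^{a(Y)}q^m). \]
Here $\rho$ and the implied constant depend only on $\Gamma$ and $H$.
\end{proposition}

\begin{proof}
Choose $I,J,D$ valid for $\Gamma$, $\Pi$, and all our groups $G$. Take $q>4D^2$ and $\rho=2^{-1/I}$. We use the trace formula for sheaves of finite monodromy on smooth $m$-dimensional schemes. By Deligne's theorem, a group $H_c^{2m-i}$ of dimension at most $D^{i+1}$ contributes at most $D2^{-i}q^m$. So all degrees together contribute $O(q^m)$, and the degrees with $a(Y)\le Ii+J$ contribute $O(\rho^{a(Y)}q^m)$. Applied to constant sheaves, the first estimate lets us assume $a(Y)$ is large.

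By Lemma~\ref{L:CP}, the geometric components $X_\omega$ above $Y$ are indexed by $\omega\in H_2(\Pi)$. The component $X_\omega$ is defined over $\F_q$ exactly when $(q-1)\omega=0$, that is, when $n\omega=0$. The number of such components is $|H_2(\Pi)[n]|=|H^2(\Pi)|$, since $\Pi^{\mathrm{ab}}$ has order prime to $n$.

Suppose first that $\alpha$ is nonzero in $H^3(\Pi,A)$. By Lemma~\ref{L:trace}, the summand on $X_\omega$ is the trace function of a rank one sheaf $\mathcal F$ of finite order. By Proposition~\ref{P:monodromy}, over $\overline\F_q$ the sheaf $\overline\Q_\ell\oplus\mathcal F$ is a direct summand of the pushforward of $\overline\Q_\ell$ from $W$. So by Poincar\'e duality,
\[ \dim H_c^{2m-i}(X_\omega,\mathcal F)\le\dim H^i(W,\overline\Q_\ell)-\dim H^i(X_\omega,\overline\Q_\ell). \]
By Theorem~\ref{T:input} this is at most $D^{i+1}$, and is zero if $a(Y)>Ii+J$. Each $X_\omega$ thus contributes only to the error term.

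Suppose next that $\alpha=d\xi$ with $\xi\in C^2(\Pi,A)$, and let $\beta\in H^2(\Pi,A)$ be the class of $n\xi$. By \eqref{E:e} and Lemma~\ref{L:trace}, $s_x(\alpha)=-\lambda\frac{q-1}{n}\langle\beta,\omega\rangle$ for all $x\in X_\omega(\F_q)$. Pullback from $Y$ to $X_\omega$ is injective on $H^i$, so it is an isomorphism for $a(Y)>Ii+J$. Hence $|X_\omega(\F_q)|=|Y(\F_q)|+O(\rho^{a(Y)}q^m)$. Now $\alpha$ is the image of $\beta$ under the connecting map for $0\to A[n]\to A\to A\to0$. So $\alpha=0$ if and only if $\beta\in nH^2(\Pi,A)$, that is, if and only if $\beta$ vanishes on $H_2(\Pi)[n]$. As $\lambda(q-1)/n$ is invertible on $A[n]$, summing over $\omega$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:moments}]
We begin with (1). By Proposition~\ref{P:count} and Fourier inversion on $H^3(\Pi)$, the number of $x$ above $Y$ with $s_x=s$ is
\[ \frac{|H^2(\Pi)|}{|H^3(\Pi)|}\,|Y(\F_q)|+O(\rho^{a(Y)}q^m). \]
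We sum over $Y$ and $m\le b$; the terms with $m<4$ are bounded independently of $b$. The type of $Y$ is constant on each of the $r_0$ orbits of the $q$th power map, and each type has boundedly many components. For given $m$ there are $O(m^{r_0-1})$ such types, and only $o(m^{r_0-1})$ of them have least entry below a fixed bound. So the errors add up to $o(b^{r_0-1}q^b)$. For large $q$, Theorem~\ref{T:input}(1) gives $|Y(\F_q)|\ge q^m/2$, and so Theorem~\ref{T:input}(3) gives $\sum_{m\le b}|\Hur_\Gamma^m(\F_q)|\gg b^{r_0-1}q^b$. The errors are therefore negligible.

The $\F_q$-points of $\Hur^m_\Gamma$ are the fields $K$ with branch locus of degree $m$. The $\F_q$-points of $\Hur^m_\Pi$ above $K$ are the surjections $X_K\rtimes\Gamma\to\Pi$ over $\Gamma$. Such a surjection carries $\Gamma$ to one of the $[H:H^\Gamma]$ complements of $H$. Conjugation by $H$ permutes these complements transitively and does not change $s_x$. The surjections that preserve the standard complement are the equivariant surjections $X_K\to H$. Dividing our count by $[H:H^\Gamma]$ proves (1).

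For (2), note that for compatible generators of $\mu_n$ and $\mu_{n'}$, the Artin--Verdier class modulo $n$ is the reduction of the class modulo $n'$. Apply (1) with $n'$ in place of $n$, and sum over the lifts of $s$. There are $|H^3(\Pi,\Z/n')|/|\mathcal S|$ of these if $s\in\mathcal S$, and none otherwise.
\end{proof}

\section{Two differentials in the Lyndon--Hochschild--Serre spectral sequence}\label{S:LHS}

In this section $n$ is again any integer prime to $|\Gamma|$. Let $E$ be an extension of $\Pi$ by a finite module $F$, with class $\alpha\in H^2(\Pi,F)$. We study the differentials $d_2$ and $d_3$ on $H^2(F)^\Pi$ in the spectral sequence converging to $H^*(E)$. We write $K(\alpha)=E_3^{0,2}$ for the kernel of $d_2$.

The first lemma is known; see \cite{CV,Hu} and \cite[\S6]{SW}.

\begin{lemma}\label{L:d2}
For $f\in H^2(F)^\Pi$ we have $d_2f=\pm(\Phi(f)-\hat f_*\alpha)$, with a universal sign.
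\end{lemma}

\begin{proof}
By \cite[Theorem 1]{Hu}, $\pm d_2f$ is the class of the extension
\[ (\Aut_f\times_\Pi E)\big/\{(\hat f(x),x):x\in F\} \]
of $\Pi$ by $F^*$. This is the pushout of the extension with class $(\Phi(f),\alpha)$ along the map $F^*\oplus F\to F^*$ sending $(y,x)$ to $y-\hat f(x)$.
\end{proof}

Taking $\alpha=0$ shows that $\Phi$ is additive and natural in $F$. It vanishes on a class represented by a $\Pi$-invariant cocycle, since the action of $\Pi$ then lifts to $\tilde F$. We also use the standard decomposition, for any finite groups $F_1$ and $F_2$,
\begin{equation}\label{E:kunneth}
H^2(F_1\times F_2)=H^2(F_1)\oplus H^2(F_2)\oplus\Hom(F_1^{\mathrm{ab}}\otimes F_2^{\mathrm{ab}},\Z/n),
\end{equation}
in which a bilinear form is regarded as a cocycle.

For the rest of this section, $F$ is a semisimple $\F_p[\Pi]$-module with no trivial summand. The kernel of $f\mapsto\hat f$ on $H^2(F)$ is $\Ext(F,\Z/n)\cong F^*$, which has no invariants. So an invariant class is determined by its commutator form. Given $f\in H^2(F)^\Pi$, write $F=R\oplus F'$ with $R=\ker\hat f$. It follows that
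\begin{equation}\label{E:radical}
f\text{ is the pullback of }f'=f|_{F'}\text{ along }F\to F',\text{ and }\hat{f'}\colon F'\to F'^*\text{ is bijective.}
\end{equation}

\begin{lemma}\label{L:d3}
Every $f\in K(\alpha)$ is the restriction of a class in $H^2(E)$. In particular $d_3f=0$.
\end{lemma}

\begin{proof}
Use \eqref{E:radical} and the map $E\to E/R$. Since $H^2(\Pi,F'^*)\to H^2(\Pi,F^*)$ is split injective, $d_2f'=0$. So we may assume $\hat f$ is bijective. By Lemma~\ref{L:d2} we have $\Phi(f)=\hat f_*\alpha$, so $\hat f$ extends to a homomorphism $E\to\Aut_f$ over $\Pi$. Thus $E$ acts on $\tilde F$, with $F$ acting by conjugation.

Let $k=\Q(\mu_n)$, and let $B$ be the quotient of the group algebra $k[\tilde F]$ that identifies $\Z/n$ with $\mu_n\subset k$. It is semisimple, and its center is $k$ because $\hat f$ is injective. By the Skolem--Noether theorem, $E$ acts on $B$ by inner automorphisms. So
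\[ \{(g,v)\in E\times B^\times: g\text{ acts as conjugation by }v\} \]
is a central extension of $E$ by $k^\times$. Its restriction to $F$ is the pushout of $\tilde F$ along $\mu_n\to k^\times$.

The quotient of $k^\times$ by its torsion is free abelian, and the torsion is $\mu_n$ for even $n$ and $\mu_n\times\{\pm1\}$ for odd $n$. So there is a retraction $k^\times\to\mu_n$. Pushing out along it gives the required class.
\end{proof}

\begin{lemma}\label{L:average}
Let $Z\subset H^2(\Pi,F)$ and $Z'\subset H^2(\Pi,F^*)$ be subgroups that are carried into one another by all module maps between $F$ and $F^*$. Put $\cH(F)=\{f\in H^2(F)^\Pi:\Phi(f)\in Z'\}$. Then
\[ \sum_{\alpha\in Z}|K(\alpha)|=\sum_{\alpha\in Z}|\{f\in\cH(F):\hat f_*\alpha=0\}|. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:d2}, the left side counts pairs $(\alpha,f)$ with $\hat f_*\alpha=\Phi(f)$. Fix $f$. If this equation has a solution in $Z$, then $f\in\cH(F)$. Conversely let $f\in\cH(F)$. In the notation of \eqref{E:radical}, let $g\colon F^*\to F$ be restriction to $F'$ followed by the inverse of $\hat{f'}$. Then $\hat fg$ is the projection of $F^*=R^*\oplus F'^*$ onto $F'^*$. By naturality $\Phi(f)$ lies in $H^2(\Pi,F'^*)$, so $g_*\Phi(f)\in Z$ is a solution. The solutions in $Z$ then form a coset of those of $\hat f_*\alpha=0$.
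\end{proof}

\section{Measures from moments}\label{S:measures}

In this section we prove Theorem~\ref{T:formula} and deduce Theorem~\ref{T:measure}.

\subsection{Distribution from the moments}

For a level $\cL$ containing $H$, put
\[ v_{\cL,\bH}=\frac1{|\Aut(\bH)|}\sum_{\bG\to\bH}\frac{\mu(G/H)\,M^U_{\bG}}{|\Aut(\bG/\bH)|}. \]
The sum is over surjections of oriented $\Gamma$-groups with $G\in\cL$, up to isomorphism over $\bH$. The M\"obius function $\mu(G/H)$ is zero unless the surjection is \emph{semisimple}, meaning that its kernel $F$ is a direct product of minimal normal subgroups of $G\rtimes\Gamma$. In that case $F\cong\prod_VV^{k_V}\times\prod_NN^{l_N}$, over the finitely many admissible $V$ and $N$, and
\[ \mu(G/H)=\prod_V(-1)^{k_V}|\End_\Pi(V)|^{\binom{k_V}2}\prod_N(-1)^{l_N}. \]
The following holds for any system of nonnegative moments.

\begin{theorem}[\cite{SW22}]\label{T:SW22}
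Suppose every $v_{\cL,\bH}$ is nonnegative, and that its series converges absolutely even with an extra factor $8^{\sum l_N}$. Then there is a unique measure on $\mathcal P$ with moments $M^U_{\bG}$, and it gives $\{\bX^\cL\cong\bH\}$ mass $v_{\cL,\bH}$. If the moments of a sequence of measures tend to $M^U_{\bG}$ whenever $G\in\cL$, then the masses they give this set tend to $v_{\cL,\bH}$.
\end{theorem}

This is \cite[Theorems 1.6 and 1.7, Lemma 5.7, Corollaries 5.8 and 6.24]{SW22}, with $\mu$ and the convergence condition evaluated by \cite[Lemmas 3.10 and 3.11]{SW22}. It applies to oriented $\Gamma$-groups by \cite[Lemmas 6.10, 6.20, 6.22, and 6.25]{SW22}. For the last sentence one uses the level of oriented groups generated by $\bH$ and its minimal proper extensions in $\cL$.

If $H_\Gamma\ne1$, every term of $v_{\cL,\bH}$ is zero. So we assume $\Pi$ is inertial.

\subsection{Factoring the sum}

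Call a semisimple surjection $E\to\Pi$ of groups over $\Gamma$ \emph{allowed} if $E$ is inertial, $E$ lies in $\cL$, and $s$ extends to $E$. Write $F$ for its kernel and $K(E)\subset H^2(F)^\Pi$ for the kernel of $d_2$.

\begin{lemma}\label{L:weight}
We have $v_{\cL,\bH}=\frac{M^U_{\bH}}{|\Aut(\bH)|}\sum_E\tau(E)$, summed over allowed $E$ up to isomorphism over $\Pi$, where
\[ \tau(E)=\frac{\mu(E/\Pi)}{|\Aut(E/\Pi)|}\cdot\frac{|F|}{\prod_{\gamma\in U}|F^\gamma|}\cdot\frac{|H^1(\Pi,F^*)|\,|K(E)|}{|(F^*)^\Pi|}. \]
\end{lemma}

\begin{proof}
Giving $\bG\to\bH$ amounts to giving $E\to\Pi$, a lift of $\Gamma\subset\Pi$ to $E$, and an extension of $s$ to $H^3(E)$. By the orbit-stabilizer theorem, we may forget the last two if we multiply by the number of ways to choose them. There are $[F:F^\Gamma]$ lifts by Schur--Zassenhaus. If $s$ extends, it does so in $|H^3(E)||L|/|H^3(\Pi)|$ ways, where $L=\ker(H^3(\Pi)\to H^3(E))$. By coprimality, $|G^\gamma|=|F^\gamma||H^\gamma|$ and $|G^\Gamma|=|F^\Gamma||H^\Gamma|$. This gives the formula with $|H^2(E)||L|/|H^2(\Pi)|$ as the last factor.

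Since $E$ is inertial, $H^1(E)=0$, so $d_2^{0,1}$ is injective. Hence
\[ |H^2(E)|=\frac{|H^2(\Pi)|}{|(F^*)^\Pi|}\cdot\frac{|H^1(\Pi,F^*)|}{|\im d_2^{1,1}|}\cdot\frac{|K(E)|}{|\im d_3^{0,2}|}, \]
while $|L|=|\im d_2^{1,1}|\,|\im d_3^{0,2}|$.
\end{proof}

We divide the admissible groups into \emph{blocks}. Two nonisomorphic admissible modules $V$ and $V^*$ form one block, and every other admissible group is a block by itself.

\begin{lemma}\label{L:blocks}
The series $\sum_E\tau(E)$ is the product, over the blocks, of the subseries in which all factors of $F$ belong to the block.
\end{lemma}

\begin{proof}
A semisimple $E$ is canonically the fiber product over $\Pi$ of one extension $E_j$ for each block. The automorphism groups multiply, as does every factor of $\tau$ except perhaps $|K(E)|$. The group $E$ lies in $\cL$ exactly when each $E_j$ does. By \eqref{E:inertial}, it is inertial exactly when each $E_j$ is.

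There is no nonzero invariant $\Z/n$-valued pairing between different blocks. So by \eqref{E:kunneth}, pullback identifies the terms $E_2^{0,2}$ and $E_2^{i,1}$ for $E$ with the direct sums of those for the $E_j$. By naturality of the differentials, $K(E)=\bigoplus K(E_j)$, and the kernel of $H^3(\Pi)\to H^3(E)$ is the sum of the kernels for the $E_j$. Thus $s$ extends to $E$ exactly when it extends to each $E_j$.
\end{proof}

\subsection{Non-abelian groups}

\begin{lemma}\label{L:nonabelian}
The series for a block $\{N\}$ has sum $w_N$, and converges absolutely with the extra factor $8^{l_N}$.
\end{lemma}

\begin{proof}
The only extension with kernel $N^l$ is the $l$th fiber power of $E_N$. It has $(|N||C_N|)^l\,l!$ automorphisms over $\Pi$. We have $F^*=0$, so $d_2=0$, and the second paragraph of the last proof applies to the $l$ factors. With \eqref{E:inertial}, this shows that for $l>0$ the extension is allowed exactly when the outer action is nontrivial and $s$ extends to $E_N$. In that case $\tau=(\log w_N)^l/l!$.
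\end{proof}

\subsection{Abelian groups}

For $F$ a direct sum of admissible modules, let $Z(F)\subset H^2(\Pi,F)$ be the direct sum of the corresponding spaces $Z_V$. Module maps respect these subgroups, because $Z_V$ is a $\kappa$-subspace.

\begin{lemma}\label{L:allowed}
Let $F$ be a sum of modules from one block, and let $E$ have class $\alpha\in H^2(\Pi,F)$.
\begin{enumerate}
\item If the modules are nontrivial, $E$ is allowed if and only if $\alpha\in Z(F)$.
\item If they are trivial, $E$ is allowed if and only if $\alpha\in Z(F)$ and the components of $\alpha$ are linearly independent. In that case $|K(E)|=|(F^*)^\Pi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $E$ lies in $\cL$ if and only if each component of $\alpha$ satisfies the first condition defining $Z_V$. Up to sign, $d_2^{1,1}$ is cup product with $\alpha$ \cite[Theorem 2.4.4]{NSW}, so $s$ kills its image if and only if each component satisfies the second. Now (1) follows from Lemma~\ref{L:d3} and \eqref{E:inertial}.

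In (2), \eqref{E:inertial} says that $E$ is inertial if and only if the components are independent. Assume they are, and that $p\mid n$, since otherwise $F$ has no higher cohomology. As $\Pi$ acts trivially on $F$, we have $\Phi=0$. By Lemma~\ref{L:d2} and independence, $K(E)$ consists of the $f$ with $\hat f=0$. So $K(E)=\Ext(F,\Z/n)$, which has order $|F^*|$ and is spanned by the Bocksteins of the coordinate functions $F\to\F_p$. Up to sign, those functions transgress to the components of $\alpha$, and Bocksteins commute with transgression. So $s$ kills the image of $d_3$ exactly when the third condition holds.
\end{proof}

Put $[e]=\prod_{i=1}^e(Q^i-1)=Q^{e(e+1)/2}(Q)_e$. We use the three forms of the $q$-binomial theorem:
\begin{align}
\sum_{r=0}^z\binom zr_{\!Q}Q^{\binom r2}(-x)^r&=\prod_{j=0}^{z-1}(1-Q^jx),\label{E:q1}\\
\sum_{e\ge0}\frac{(-x)^e}{[e]}&=\prod_{j\ge1}(1-Q^{-j}x),\label{E:q2}\\
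\sum_{e\ge0}\frac{Q^{\binom e2}(-x)^e}{[e]}&=\prod_{j\ge1}(1+Q^{-j}x)^{-1}\qquad(|x|<Q).\label{E:q3}
\end{align}
The series converge absolutely. For $x=Q^{-t}$ with $t\in\Z$, the value of \eqref{E:q2} is $(Q)_\infty/(Q)_t$, and if $t\ge0$ the value of \eqref{E:q1} is $(Q)_t/(Q)_{t-z}$.

\begin{lemma}\label{L:abelian}
The series for an abelian block converges absolutely, and its sum is the product of the $w_V$ over the block.
\end{lemma}

\begin{proof}
Up to isomorphism over $\Pi$, an extension with kernel $V^k$ is a $\mathrm{GL}_k(\kappa)$-orbit of classes $\alpha$. It is determined by the span $T$ of the components of $\alpha$, say of dimension $r$, and by $e=k-r$. Its automorphism group is an extension of the stabilizer of $\alpha$ by the group of $1$-cocycles, and so has order
\[ Q^{er+\binom e2}[e]\cdot\bigl(|H^1(\Pi,V)|\,|V|/|V^\Pi|\bigr)^k. \]
Since $\binom k2=\binom r2+\binom e2+er$, we obtain
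\begin{equation}\label{E:term}
\tau(E)=Q^{\binom r2}(-x)^r\cdot\frac{(-x)^e}{[e]}\cdot\frac{|K(E)|}{|(F^*)^\Pi|},\qquad x=Q^{h-u}.
\end{equation}
For a block of two modules, the first two factors appear once for each module. By Lemma~\ref{L:allowed}, $T$ runs over the subspaces of $Z_V$.

{\bf Trivial modules.} Here $h=0$ because $\Pi$ is inertial, and $u\ge0$ because $U$ is nonempty. By Lemma~\ref{L:allowed}(2), $e=0$ and the last factor of \eqref{E:term} is $1$. So \eqref{E:q1} gives $(Q)_u/(Q)_{u-z}$.

{\bf Nontrivial modules with $V^*$ zero or inadmissible.} There is no nonzero module map $F\to F^*$, so $H^2(F)^\Pi=0$. The product of \eqref{E:q1} and \eqref{E:q2} is $\prod_{j\ge1}(1-Q^{z-j}x)=(Q)_\infty/(Q)_{u-h-z}$.

For the two remaining cases, fix $F$. By the orbit-stabilizer theorem, the sum of $\tau(E)$ over the allowed $E$ with kernel $F$ is $\sum_{\alpha\in Z(F)}|K(\alpha)|$ times a number depending only on $F$. Apply Lemma~\ref{L:average} with $Z=Z(F)$ and $Z'=Z(F^*)$. It lets us replace $K(E)$ in \eqref{E:term} by $\{f\in\cH(F):\hat f_*\alpha=0\}$. Choose $F=F_0\oplus F_1$ so that $\alpha$ has zero components in $F_0$ and independent components in each isotypic part of $F_1$. Then $\hat f_*\alpha=0$ if and only if $\hat f(F_1)=0$, that is, if and only if $f$ is pulled back from $F_0$. So we may replace $|K(E)|$ by $|\cH(F_0)|$. Also $(F^*)^\Pi=0$.

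{\bf Nontrivial self-dual modules.} Here $F_0=V^e$. By \eqref{E:kunneth}, an invariant class on $F_0$ consists of $e$ classes in $H^2(V)^\Pi$ and $\binom e2$ invariant pairings $V\times V\to\Z/n$. There are $Q$ such pairings, and $\Phi$ vanishes on them. Hence $|\cH(F_0)|=\eta^eQ^{\binom e2}$. We have $h=0$, and $u\ge1$ by the hypothesis on $U$. Also $\eta\le Q$, since $f$ is determined by $\hat f$. So \eqref{E:q3} applies with $\eta Q^{-u}$ in place of $x$. Together with \eqref{E:q1} it gives
\[ \frac{(Q)_u}{(Q)_{u-z}}\prod_{j\ge1}(1+\eta Q^{-u-j})^{-1}. \]

{\bf Dual pairs.} Use primes for the data of $V^*$. Then $h'=-h$, and $u'=u$ because $\Gamma$ acts semisimply. The invariant classes on $F_0=V^e\oplus(V^*)^{e'}$ are the invariant pairings between the two summands, so $|\cH(F_0)|=Q^{ee'}$. Put $t=u-h$ and $t'=u+h$. By \eqref{E:q1}, the series is
\[ \prod_{j=0}^{z-1}(1-Q^{j-t})\prod_{j=0}^{z'-1}(1-Q^{j-t'})\sum_{e,e'\ge0}\frac{(-Q^{-t})^e(-Q^{-t'})^{e'}Q^{ee'}}{[e][e']}. \]
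The terms are $O(Q^{-(e-e')^2/2+h(e-e')-(u+1/2)(e+e')})$, so the double sum converges absolutely. By \eqref{E:q2}, summing over $e$ leaves
\[ \sum_{e'\ge0}\frac{(-Q^{-t'})^{e'}(Q)_\infty}{[e']\,(Q)_{t-e'}}. \]
This is zero if $t<0$, and by symmetry if $t'<0$, as is $w_Vw_{V^*}$. Otherwise it equals
\[ \frac{(Q)_\infty}{(Q)_t}\sum_{e'=0}^t\binom t{e'}_{\!Q}Q^{\binom{e'}2}(-Q^{-2u})^{e'}=\frac{(Q)_\infty(Q)_{2u}}{(Q)_t(Q)_{t'}}. \]
The two products in front are $(Q)_t/(Q)_{t-z}$ and $(Q)_{t'}/(Q)_{t'-z'}$, so the total is $w_Vw_{V^*}$.
\end{proof}

\subsection{The main statements}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
Lemmas~\ref{L:weight}, \ref{L:blocks}, \ref{L:nonabelian}, and \ref{L:abelian} show that $v_{\cL,\bH}$ is the stated product, which is visibly nonnegative. They also give the convergence required by Theorem~\ref{T:SW22}, since there are finitely many blocks and all terms with a given $F$ have the same sign.
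\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:measure}]
Take $U=\{1\}$ in Theorem~\ref{T:formula}. It remains to prove the claim about limits. If it fails, there are $\epsilon>0$ and $q_i\to\infty$, satisfying the stated congruences, such that for each $i$ we have $|\Prob_{q_i,b}(\bX_K^\cL\cong\bH)-v_{\cL,\bH}|>\epsilon$ for arbitrarily large $b$.

Let $\bG$ have $G\in\cL$. The congruences make $q_i$ and $(q_i-1)/n$ prime to $|G|$. So if $G_\Gamma=1$, Theorem~\ref{T:moments}(1) applies to $\bG$ for large $i$. If $G_\Gamma\ne1$ then $\Sur(\bX_K,\bG)=0$, because $\F_q(t)$ has no nontrivial unramified extension split at $\infty$. There are countably many $\bG$, so we can choose $b_i$ among the values above with $\mathbb E_{q_i,b_i}\Sur(\bX_K,\bG)\to M_{\bG}$ for all of them. This contradicts the last sentence of Theorem~\ref{T:SW22}.
\end{proof}

\begin{remark}\label{R:dictionary}
We compare our factors with those of \cite[Theorem 1.8]{SW}. The factors $w_N$ agree when the number $L_N$ there is read as the number $[N:N^\Gamma]$ of lifts of $\Gamma\to\Out(N)$ to $\Aut(N)$, which is what is counted in \cite[\S7.4]{SW}. For a dual pair, the products $w_Vw_{V^*}$ agree. The only other factor that needs comment is that of a nontrivial self-dual $V$.

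For odd $p$, each $f\in H^2(V)^\Pi$ is represented by half of its commutator form. So $\Phi=0$, and $\eta$ is the number of invariant alternating forms. This is $1$, $Q^{1/2}$, or $Q$ for symmetric, unitary, or symplectic $V$.

For $p=2$, the group $H^2(V)^\Pi$ consists of the invariant alternating forms if $4\mid n$, and of the invariant quadratic forms otherwise. Two nonzero invariant alternating forms differ by a scalar fixed by the adjoint involution of $\kappa$, and such a scalar has the form $a\bar a$. So $\kappa^\times$ permutes the nonzero $f$ transitively, and by naturality their images $\Phi(f)$ lie on one $\kappa$-line. If $V$ is unitary, some $a\ne1$ fixes $f$, which forces $\Phi(f)=0$. If $V$ is symplectic, $\Phi(f)$ is the pullback of the class of the affine symplectic group.

Thus the modules called anomalous in \cite{SW} are those with $\Phi\ne0$. For them $\eta$ is $Q$ or $1$, according as that pullback lies in $Z_{V^*}$ or not. For all the others, $\eta=Q^{(1-\epsilon_V)/2}$ in the notation of \cite{SW}. These values give the factors stated there.
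\end{remark}

\end{document}
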